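\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\fX}{\mathfrak X}
\newcommand{\s}{\mathbf s}
\newcommand{\Y}{Y_w(\s)}
\newcommand{\Yv}{Y_v(\s)}
\newcommand{\Grs}{G^{\mathrm{rs}}}

\title[Cohomology vanishing on Lusztig varieties]{A short proof of cohomology vanishing on regular semisimple Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The vanishing theorem of Brosnan, Hong and Lee says that the line bundle of a dominant weight has no higher cohomology on a regular semisimple Lusztig variety, provided that the weight is regular or the characteristic is zero or large. We give a short proof, which removes the proviso and uses no resolution of the Lusztig variety.

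For ample line bundles, a change of coordinates turns the standard Frobenius splitting of the flag variety into one compatible with Lusztig varieties. For the remaining dominant weights, van der Kallen's filtration of the coordinate ring of a Borel subgroup reduces the problem to towers of Schubert varieties.

We also show that the open cell of a Lusztig variety may contain a projective line. Hence the ample boundary divisor used in the original argument does not always exist.
\end{abstract}

\maketitle

\section{Introduction}

Lusztig's construction of character sheaves \cite{Lus85} starts from families of subvarieties of the flag variety, with one member for each element of the group. The members attached to regular semisimple elements resemble Schubert varieties in many ways. This paper concerns the cohomology of line bundles on them.

Fix a connected reductive group $G$ over an algebraically closed field $k$, a Borel subgroup $B$ and a maximal torus $T\subset B$. Write $W$ for the Weyl group and $\cB=G/B$. Each $w\in W$ gives a Schubert variety $X_w=\overline{BwB}/B$ and a relative Schubert variety
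\[\fX_w=\{(gB,hB): g^{-1}hB\in X_w\}\subset\cB\times\cB.\]
Let $Y_w$ be the scheme-theoretic preimage of $\fX_w$ under
\begin{equation}\label{eq:a}
a:G\times\cB\longrightarrow\cB\times\cB,\qquad (x,gB)\mapsto(gB,xgB).
\end{equation}
The fibers $Y_w(x)\subset\cB$ of the projection $\pi_w:Y_w\to G$ are the \emph{Lusztig varieties}. Throughout, $\s$ belongs to the open set $\Grs$ of regular semisimple elements, that is, of conjugates of those $t\in T$ with $\alpha(t)\ne1$ for all roots $\alpha$.

For a weight $\lambda$, put $L_\lambda=G\times^Bk_{-\lambda}$. This line bundle on $\cB$ is globally generated for dominant $\lambda$, and ample for regular dominant $\lambda$. Its pullbacks are denoted by the same symbol.

\begin{theorem}\label{thm:main}
Let $k$ have any characteristic, and let $w\in W$ and $\s\in\Grs$.
\begin{enumerate}
\item If $L$ is an ample line bundle on $\Y$, then $H^i(\Y,L)=0$ for $i>0$, and $H^0(\Y,L)\to H^0(\Yv,L)$ is onto whenever $\Yv\subset\Y$.
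\item If $\lambda$ is dominant, then $H^i(\Y,L_\lambda)=0$ for $i>0$.
\end{enumerate}
\end{theorem}

This contains the main vanishing theorem of Brosnan, Hong and Lee \cite[Theorem~1.2]{BHL}, in which (2) is asserted in characteristic zero and in sufficiently large characteristic. Their argument takes place on a Bott--Samelson resolution of $\Y$. They show that the resolution is rational, compute its canonical class, and study ample cones in order to put an ample divisor on its boundary. They then apply Kawamata--Viehweg vanishing or Frobenius splitting.

Our proof has two steps, both carried out in positive characteristic. Characteristic zero follows by semicontinuity.

For (1), we cover $\cB$ by translates of the big cell. On each of them, a map of the form $u\mapsto u^{-1}tut^{-1}$ identifies all Lusztig varieties at once with open parts of Schubert varieties. The standard Frobenius splitting can therefore be transported to every chart, and an explicit formula shows that the results glue.

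For (2), we compute on the whole family $Y_w$. The map \eqref{eq:a} is a bundle with fiber $B$, and a theorem of van der Kallen filters $k[B]$ by spaces of sections on Schubert varieties. Each layer contributes the cohomology of a tower of Schubert varieties, where the usual splitting argument applies.

Working with the family also answers \cite[Question~1.13]{BHL}.

\begin{corollary}\label{cor:sym}
Let $\s\in T\cap\Grs$ and let $\lambda$ be dominant. For every $w\in W$, the $T$-character of $H^0(\Y,L_\lambda)$ is independent of $\s$ and invariant under $W$.
\end{corollary}

\begin{remark}\label{rem:scope}
A different proof of (2) is in fact needed. Example~\ref{ex:line} shows that the ample boundary divisor of \cite[Proposition~3.7(1)]{BHL} need not exist, and that the affineness of Lusztig cells \cite[Theorem~1.5]{BHL} fails. The same divisor is used in \cite{BHL} to extend the vanishing theorem to nef line bundles that do not come from $\cB$ (see Remark~1.3 there). We do not prove that extension.
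\end{remark}

Several of our tools come from earlier work. The local comparison of Lusztig and Schubert varieties is due to Lusztig \cite[\S1.6]{Lus21}, as noted in \cite{BHL}. That $\Y$ is Frobenius split is \cite[Theorem~1.4]{BHL}. Lemma~\ref{lem:chain} follows the method of Ramanan and Ramanathan \cite{RR}, and closely related statements appear in \cite[Chapter~5]{vdK93} and \cite{LT}. He and Thomsen \cite{HT} studied splittings of compactified versions of the families $Y_w$. Brion and Polo \cite{BP} related van der Kallen's filtration to a degeneration of the diagonal of $\cB\times\cB$. Our second step may thus be compared with the degeneration of a general Lusztig variety to a union of Richardson varieties, found by Knutson, Sanchez and Sherman-Bennett \cite{KSS}.

Section~\ref{s:charts} constructs the charts, and Section~\ref{s:split} the splitting. Section~\ref{s:coh} treats dominant weights and completes the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:sym}. Section~\ref{s:cell} contains the example and is independent of the rest.

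\section{Charts and singularities}\label{s:charts}

The varieties and line bundles in Theorem~\ref{thm:main} do not change if we replace $G$ by the simply connected cover of its adjoint group, and $\s$ by a lift of its image. Also, $Y_w(g\s g^{-1})=g\Y$. So we assume that $G$ is semisimple and simply connected, and that $\s\in T$.

\subsection{Schubert varieties}\label{ss:schubert}
Let $o=eB$, let $w_0\in W$ be the longest element, and let $\rho$ be half the sum of the positive roots, so that $\omega_\cB^{-1}\cong L_{2\rho}$. Let $U^-$ be the unipotent radical of the opposite Borel subgroup. The open sets $\Omega_v=\dot vU^-B/B\cong U^-$, for $v\in W$, cover $\cB$.

We use the following standard facts \cite[Chapter~3]{BK}. The variety $X_w$ has dimension $\ell(w)$, is normal and Cohen--Macaulay, and has rational singularities. Its boundary $\partial X_w=X_w\setminus(BwB/B)$ is a union of Schubert varieties of codimension one. For $\mu$ dominant and $i>0$, we have $H^i(X_w,L_\mu)=0$.

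Sections of $L_\lambda$ are functions $f$ on $G$ with $f(gb)=\lambda(b)f(g)$ for $b\in B$. Let $v_\rho$ be a highest weight vector in the Weyl module of highest weight $\rho$. Define $f_w\in H^0(\cB,L_\rho)$ by letting $f_w(g)$ be the coefficient of the extremal weight vector $\dot wv_\rho$ in $gv_\rho$. Then $f_e=1$ on $U^-$, and
\begin{equation}\label{eq:fw}
f_w(bgb')=(w\rho)(b)\,\rho(b')\,f_w(g)\qquad(b,b'\in B,\ g\in\overline{BwB}).
\end{equation}
The zero set of $f_w$ in $X_w$ is $\partial X_w$. Indeed, $f_w(\dot w)=1$, while for $v<w$ the vectors in $B\dot vB\,v_\rho$ involve only weights $\ge v\rho>w\rho$.

\subsection{Lusztig varieties}

\begin{lemma}\label{lem:chart}
For $v\in W$, put $t=\dot v^{-1}\s\dot v$ and $c(u)=u^{-1}tut^{-1}$. Then
\[\theta_v:\Omega_v\longrightarrow\Omega_e,\qquad \dot vuB\mapsto c(u)B\quad(u\in U^-)\]
is an isomorphism, and $\Y\cap\Omega_v=\theta_v^{-1}(X_w\cap\Omega_e)$ as schemes for every $w\in W$.
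\end{lemma}

\begin{proof}
Write $U^-$ as a product of root subgroups, with coordinates $x_\alpha$ for $\alpha<0$. The map $c:U^-\to U^-$ commutes with conjugation by $T$, and its differential at the identity is $\mathrm{Ad}(t)-1$. Comparing $T$-weights gives
\[x_\alpha\circ c=(\alpha(t)-1)x_\alpha+\bigl(\text{a polynomial in the $x_\beta$ with $|\mathrm{ht}\,\beta|<|\mathrm{ht}\,\alpha|$}\bigr).\]
Since $\alpha(t)\ne1$, this triangular substitution is invertible. For $g=\dot vu$ we have
\begin{equation}\label{eq:conj}
g^{-1}\s g=c(u)\,t.
\end{equation}
So the condition $g^{-1}\s gB\in X_w$ defining $\Y$ reads $\theta_v(gB)\in X_w$.
\end{proof}

The first assertion below is \cite[Theorem~1.1]{BHL}.

\begin{corollary}\label{cor:flat}
The scheme $\Y$ has pure dimension $\ell(w)$, is normal and Cohen--Macaulay with rational singularities, and is smooth or Gorenstein exactly when $X_w$ is. The map $\pi_w$ is flat over $\Grs$.
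\end{corollary}

\begin{proof}
By Lemma~\ref{lem:chart}, $\Y$ is covered by copies of $X_w\cap\Omega_e$. The singular and non-Gorenstein loci of $X_w$ are closed and $B$-stable, so they contain $o\in\Omega_e$ unless they are empty. This proves the first assertion.

The map $Y_w\to\fX_w$ is a locally trivial bundle with fiber $B$. Hence $Y_w$ is irreducible and Cohen--Macaulay of dimension $\dim G+\ell(w)$. Its fibers over the smooth variety $\Grs$ have dimension $\ell(w)$, which implies flatness \cite[Theorem~23.1]{Mat}.
\end{proof}

\section{Frobenius splitting}\label{s:split}

From here until Subsection~\ref{ss:zero}, the field $k$ has characteristic $p>0$.

\subsection{Preliminaries}
Let $F$ be the absolute Frobenius morphism of a scheme $X$. A \emph{splitting} of $X$ is an $\cO_X$-linear map $\varphi:F_*\cO_X\to\cO_X$ with $\varphi(1)=1$. It is \emph{compatible} with a closed subscheme $Y$ if $\varphi(F_*\cI_Y)\subset\cI_Y$, in which case it induces a splitting of $Y$. Compatibility is a local condition, and it passes to unions and irreducible components. We need three general facts.
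\begin{enumerate}
\item[(F1)] If $X$ is projective and split compatibly with $Y$, possibly empty, then $H^i(X,\cI_Y\otimes L)=0$ for $L$ ample and $i>0$ \cite[Theorem~1.2.8]{BK}.
\item[(F2)] If $f:X\to X'$ is proper and $f_*\cO_X=\cO_{X'}$, then a splitting of $X$ induces one of $X'$, compatible with the images of all compatibly split subvarieties \cite[Lemma~1.1.8]{BK}.
\item[(F3)] If $X$ is smooth, then $\cO_X$-linear maps $F_*\cO_X\to\cO_X$ correspond to sections of $\omega_X^{1-p}$, naturally with respect to open immersions \cite[\S1.3]{BK}.
\end{enumerate}

We also need the classical splittings of Mehta and Ramanathan \cite{MR}. For a word $\underline w=(s_{i_1},\dots,s_{i_\ell})$, not necessarily reduced, let
\[X_{\underline w}=P_{i_1}\times^B\cdots\times^BP_{i_\ell}/B\]
be the Bott--Samelson variety, where the $P_i$ are the minimal parabolic subgroups. Let $m:X_{\underline w}\to\cB$ be the product map, and let $D_j$ be the divisor where the $j$-th entry lies in $B$.

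\begin{proposition}\label{prop:MR}
\leavevmode
\begin{enumerate}
\item A scalar multiple of $(f_{w_0}f_e)^{p-1}$ splits $\cB$ compatibly with all $X_w$.
\item $X_{\underline w}$ is split compatibly with all $D_j$ and with the zero set of $m^*f_e$.
\end{enumerate}
\end{proposition}

Part (1) is \cite[Theorem~2.3.1]{BK}. For (2), the divisor $\sum D_j+\mathrm{div}(m^*f_e)$ is anticanonical \cite[Proposition~2.2.2]{BK}, and the $D_j$ meet transversally in one point, at which $m^*f_e\neq0$. Hence this divisor is compatibly split by \cite[Proposition~1.3.11]{BK}.

\subsection{Application to Lusztig varieties}
By \eqref{eq:fw} and $w_0\rho=-\rho$, the function
\[\sigma(g)=f_{w_0}(g^{-1}\s g)\]
satisfies $\sigma(gb)=\rho(b)^2\sigma(g)$. It is therefore a section of $\omega_\cB^{-1}$.

\begin{theorem}\label{thm:split}
A scalar multiple of $\sigma^{p-1}$ splits $\cB$ compatibly with $\Y$ for all $w\in W$.
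\end{theorem}

\begin{proof}
Fix $v\in W$. By \eqref{eq:conj}, and because $f_e=1$ on $U^-$,
\[\sigma(\dot vu)=\rho(t)\,(f_{w_0}f_e)(c(u)).\]
Thus the anticanonical sections $\sigma|_{\Omega_v}$ and $\theta_v^*(f_{w_0}f_e)$ have the same divisor. As $\Omega_v$ is an affine space, they agree up to a nonzero scalar.

Let $\varphi:F_*\cO_\cB\to\cO_\cB$ correspond to $\sigma^{p-1}$ under (F3). By Proposition~\ref{prop:MR}(1) and Lemma~\ref{lem:chart}, its restriction to each $\Omega_v$ is a nonzero scalar multiple of a splitting compatible with every $\Y\cap\Omega_v$. So $\varphi(1)$ is a nonzero constant, and $\varphi/\varphi(1)$ is the required splitting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) in characteristic $p$]
By Theorem~\ref{thm:split}, $\Y$ is split compatibly with $\Yv$. By (F1), neither $L$ nor $\cI_{\Yv}\otimes L$ has higher cohomology on $\Y$.
\end{proof}

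\section{Line bundles and cohomology}\label{s:coh}

\subsection{Towers of Schubert varieties}
Given $w_1,\dots,w_n\in W$, put $g_0=e$ and
\[Z=Z(w_1,\dots,w_n)=\{(g_1B,\dots,g_nB)\in\cB^n: g_{j-1}^{-1}g_jB\in X_{w_j}\text{ for all }j\}.\]
This is a tower of locally trivial bundles with fibers $X_{w_j}$, hence a normal projective variety. Let $\partial_jZ$ be the reduced divisor, possibly empty, on which $g_{j-1}^{-1}g_jB\in\partial X_{w_j}$. Its components are obtained by replacing $w_j$ with an element that it covers in the Bruhat order. In particular, they all contain $(o,\dots,o)$, and different $\partial_jZ$ have no component in common.

\begin{lemma}\label{lem:chain}
Let $M=L_{\lambda_1}\boxtimes\cdots\boxtimes L_{\lambda_n}$ with all $\lambda_j$ dominant, and let $E=\partial_nZ$. Then $H^i(Z,\cI_E\otimes M)=0$ for $i>0$.
\end{lemma}

\begin{proof}
Let $H\subset Z$ be the zero set of $f_e(g_n)$, and let $D$ be the reduced divisor $\partial_1Z\cup\dots\cup\partial_{n-1}Z\cup H$. Since $H$ misses $(o,\dots,o)$, the divisors $D$ and $E$ have no common component.

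\emph{A splitting.} Concatenate reduced words of $w_1,\dots,w_n$ into a word $\underline w$. Taking the partial products at the ends of the $n$ blocks gives a proper birational map $X_{\underline w}\to Z$. The preimage of $\partial_jZ$ is the union of the $D_i$ in the $j$-th block, and the preimage of $H$ is the zero set of $m^*f_e$. By Proposition~\ref{prop:MR}(2) and (F2), $Z$ has a splitting $\varphi$ compatible with $D$ and $E$.

\emph{An ample divisor supported on $D$.} Let $A_j$ be the Cartier divisor of $f_{w_j}(g_{j-1}^{-1}g_j)$ for $j<n$, and let $A_n$ be that of $f_e(g_n)$. Their supports are $\partial_jZ$ and $H$, respectively. Put $A=\sum m_jA_j$. By \eqref{eq:fw}, $\cO_Z(A)$ is the restriction of $L_{\nu_1}\boxtimes\cdots\boxtimes L_{\nu_n}$, where
\[\nu_j=m_j\rho-m_{j+1}w_{j+1}\rho\quad(j\le n-2),\qquad \nu_j=m_j\rho\quad(j\ge n-1).\]
Choose $m_1\gg\dots\gg m_n>0$. Then every $\nu_j$ is regular dominant, so $A$ is ample.

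\emph{Vanishing.} Choose $q=p^r$ with $A\le(q-1)D$. Let $\psi$ be the $r$-th iterate of $\varphi$, extended to rational functions. It satisfies $\psi(f^qh)=f\psi(h)$, and we claim that
\[\psi\bigl(\cO_Z((q-1)D-E)\bigr)\subset\cO_Z(-E)=\cI_E.\]
By normality, it is enough to check this in the local ring $R$ of each prime divisor $C$. If $C\not\subset D$, it holds because $\psi$ preserves $\cO_Z$ and $\cI_E$. If $C\subset D$, let $z$ be a uniformizer of $R$. For $h\in z^{1-q}R$, compatibility gives $z\psi(h)=\psi(z^qh)\in\psi(zR)\subset zR$, so $\psi(h)\in R$. This proves the claim.

Thus $\psi$ is a left inverse of the $q$-th power map $\cI_E\to F^r_*(\cI_E(A))$. Tensoring with $M$ and using the projection formula, we obtain an injection
\[H^i(Z,\cI_E\otimes M)\hookrightarrow H^i(Z,\cI_E\otimes M^{\otimes q}(A)).\]
Since $M^{\otimes q}(A)$ is ample, the target vanishes for $i>0$ by (F1).
\end{proof}

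\subsection{The universal family}
We quote the following description of $k[B]$, on which $B\times B$ acts by left and right translation.

\begin{theorem}[{van der Kallen \cite[Theorem~1.13]{vdK89}; see also \cite[Theorem~11]{BP}}]\label{thm:vdK}
The module $k[B]$ is the union of a chain of finite-dimensional submodules $0=N_0\subset N_1\subset\cdots$ whose successive quotients have the form
\begin{equation}\label{eq:layer}
H^0(X_y,L_\mu)\boxtimes H^0(X_z,\cI_{\partial X_z}\otimes L_\nu),
\end{equation}
with $y,z\in W$ and $\mu,\nu$ dominant.
\end{theorem}

We will not need to know which $y,z,\mu,\nu$ occur. The order of the two factors is also immaterial, since inversion on $B$ exchanges the two actions.

\begin{proposition}\label{prop:family}
If $\lambda$ is dominant, then $H^i(Y_w,L_\lambda)=0$ for $i>0$.
\end{proposition}

\begin{proof}
For a $B\times B$-module $N$, let $\cL(N)$ be the associated homogeneous quasi-coherent sheaf on $\cB\times\cB$, and put
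\[\cL_\lambda(N)=\bigl(\cL(N)\otimes(L_\lambda\boxtimes\cO_\cB)\bigr)\big|_{\fX_w}.\]
Locally this sheaf is $N\otimes_k\cO_{\fX_w}$, so the functor $\cL_\lambda$ is exact and commutes with direct limits.

The map $a$ in \eqref{eq:a} is $G\times G$-equivariant for the action $(h,h')\cdot(x,gB)=(h'xh^{-1},hgB)$ on its source, and its fiber over $(o,o)$ is $B$. It is therefore the homogeneous bundle with fiber $B$. In particular, $a$ is affine and $a_*\cO=\cL(k[B])$. It follows that
\[H^i(Y_w,L_\lambda)=H^i(\fX_w,\cL_\lambda(k[B])).\]
Cohomology commutes with direct limits. By Theorem~\ref{thm:vdK}, it thus suffices to show that $\cL_\lambda(N)$ has no higher cohomology when $N$ is the module \eqref{eq:layer}.

Take
\[Z=Z(w_0,y^{-1},w,z),\qquad M=L_\mu\boxtimes L_\lambda\boxtimes\cO_\cB\boxtimes L_\nu,\qquad E=\partial_4Z,\]
and let $\eta:Z\to\fX_w$ be the projection to the two middle factors. Its fiber over $(g_2B,g_3B)$ is $g_2X_y\times g_3X_z$. In other words, $\eta$ is the restriction to $\fX_w$ of the homogeneous bundle with fiber $X_y\times X_z$. Up to the twist by $\eta^*(L_\lambda\boxtimes\cO_\cB)$, the sheaf $\cI_E\otimes M$ is induced by the $B\times B$-equivariant sheaf
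\[L_\mu\boxtimes(\cI_{\partial X_z}\otimes L_\nu)\]
on this fiber. By the K\"unneth formula, the latter sheaf has $N$ as its space of sections and has no higher cohomology. Here we use Subsection~\ref{ss:schubert} for the first factor, and Lemma~\ref{lem:chain} with $n=1$ for the second. Since the bundle is locally trivial,
\[\eta_*(\cI_E\otimes M)=\cL_\lambda(N),\qquad R^j\eta_*(\cI_E\otimes M)=0\quad(j>0).\]
Hence $H^i(\fX_w,\cL_\lambda(N))=H^i(Z,\cI_E\otimes M)$, which is zero for $i>0$ by Lemma~\ref{lem:chain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) in characteristic $p$]
As $G$ is affine, Proposition~\ref{prop:family} says that $R^i\pi_{w*}L_\lambda=0$ for all $i>0$. Over $\Grs$, the projective map $\pi_w$ is flat by Corollary~\ref{cor:flat}. Cohomology and base change \cite[Theorem~III.12.11]{Har}, applied by descending induction on $i$, gives
\[H^i(\Y,L_\lambda)=(R^i\pi_{w*}L_\lambda)\otimes k(\s)=0\qquad(i>0).\qedhere\]
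\end{proof}

\subsection{Characteristic zero}\label{ss:zero}
Suppose now that $k$ has characteristic zero. We use the standard reduction modulo $p$ \cite[\S1.6]{BK}. The group $G$, the varieties $\fX_w$ and the bundles $L_\lambda$ are defined over $\mathbb Z$. Choose a finitely generated subring $R\subset k$ such that $\s\in T(R)$ and all $\alpha(\s)-1$ are units. The defining fiber products then give projective $R$-models of $\Yv\subset\Y$. After enlarging $R$, these models are flat, their geometric fibers are the corresponding regular semisimple Lusztig varieties, and a given ample $L$ extends to a relatively ample line bundle.

The sheaves $L$, $\cI_{\Yv}\otimes L$ and $L_\lambda$ are now flat over $R$. A closed point of $\operatorname{Spec}R$ has finite residue field, so by the cases already proved they have no higher cohomology on the fiber over it. By semicontinuity, the same holds on the generic fiber, and hence over $k$. This completes the proof of Theorem~\ref{thm:main}.\qed

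\subsection{Weight multiplicities}

\begin{proof}[Proof of Corollary~\ref{cor:sym}]
Here $G$ may be any connected reductive group. By flatness and Theorem~\ref{thm:main}(2), the spaces $H^0(\Y,L_\lambda)$ form a vector bundle over the connected variety $T\cap\Grs$. The torus $T$ acts on it fiberwise, so it is a direct sum of weight subbundles. Hence the character of the fiber does not depend on $\s$. For $v\in W$, translation by $\dot v$ identifies the $\chi$-weight space over $\s$ with the $v\chi$-weight space over $\dot v\s\dot v^{-1}$. The character is therefore $W$-invariant.
\end{proof}

\section{A Lusztig cell which is not affine}\label{s:cell}

We finish by justifying Remark~\ref{rem:scope}. The \emph{Lusztig cell} $Y_w^\circ(\s)$ is the open subset of $\Y$ on which $g^{-1}\s g\in BwB$.

\begin{example}\label{ex:line}
Let $G=\mathrm{GL}_4$ and $\s=\mathrm{diag}(c_1,c_2,c_3,c_4)$, with the $c_i$ distinct and nonzero. A flag $V_\bullet$ lies in $Y_w^\circ(\s)$ exactly when
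\[\dim(V_i\cap\s V_j)=\#\{m\le j:w(m)\le i\}\quad\text{for all }i,j.\]
Put $\xi=e_2+e_3+e_4$ and $\zeta=\s\xi-c_1\xi$. By the Vandermonde determinant, $e_1,\xi,\s\xi,\s^2\xi$ is a basis of $k^4$. Consider the projective line of flags
\[V_1=\langle\zeta\rangle,\qquad V_2=\langle\zeta,\,xe_1+y\xi\rangle,\qquad V_3=\langle e_1,\xi,\s\xi\rangle,\qquad[x:y]\in\mathbb P^1.\]
We have $\s\zeta\notin V_3$ and $\zeta\notin\s V_3=\langle e_1,\s\xi,\s^2\xi\rangle$. So the relative position $w$ of $V_\bullet$ and $\s V_\bullet$ satisfies $w(1)=4$ and $w(4)=1$, and is $4231$ or $4321$. Moreover,
\[\s(xe_1+y\xi)=c_1(xe_1+y\xi)+y\zeta\in V_2,\]
so $V_2\cap\s V_2\ne0$. This excludes $4321$. Hence the whole line lies in $Y^\circ_{4231}(\s)$, and this cell is not affine.
\end{example}

A Bott--Samelson resolution of $\Y$ is an isomorphism over the cell. In Example~\ref{ex:line}, its boundary therefore misses a complete curve and cannot support an ample divisor.

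\begin{remark}
The difficulty in the proof of \cite[Proposition~3.7]{BHL} is that the extension of a line bundle from $X_{\underline w}$ to $G\times^BX_{\underline w}$ depends on a $B$-linearization. The ampleness criterion used there takes the linearization pulled back from flag varieties. The identification with a boundary divisor takes the one that fixes the canonical section. The two differ by a character of $B$. For instance, for the word $(s_i)$ and the fundamental weight $\varpi_i$, the two extensions of $\cO(D_1)$ are $\cO_\cB\boxtimes L_{\varpi_i}$ and $L_{-s_i\varpi_i}\boxtimes L_{\varpi_i}$.

The same identification enters the argument for the affineness of Deligne--Lusztig cells \cite[Theorem~1.6]{BHL}, although Example~\ref{ex:line} does not decide that statement. The degeneration to Hessenberg varieties in the second part of \cite{BHL} does not depend on it.
\end{remark}

\begin{thebibliography}{99}

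\bibitem{BK} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem{BP} M.~Brion and P.~Polo, \emph{Large Schubert varieties}, Represent. Theory 4 (2000), 97--126; arXiv:math/9904144.

\bibitem{BHL} P.~Brosnan, J.~Hong and D.~Lee, \emph{Geometry of regular semisimple Lusztig varieties}, arXiv:2504.15868, version dated July 7, 2026.

\bibitem{Har} R.~Hartshorne, \emph{Algebraic geometry}, Grad. Texts in Math. 52, Springer, 1977.

\bibitem{HT} X.~He and J.~F.~Thomsen, \emph{Frobenius splitting and geometry of $G$-Schubert varieties}, Adv. Math. 219 (2008), 1469--1512.

\bibitem{KSS} A.~Knutson, M.~Sanchez and M.~Sherman-Bennett, \emph{Permutahedra, Lusztig varieties, degenerations, and subdivisions}, arXiv:2607.02701.

\bibitem{LT} N.~Lauritzen and J.~F.~Thomsen, \emph{Line bundles on Bott--Samelson varieties}, J. Algebraic Geom. 13 (2004), 461--473.

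\bibitem{Lus85} G.~Lusztig, \emph{Character sheaves I}, Adv. Math. 56 (1985), 193--237.

\bibitem{Lus21} G.~Lusztig, \emph{Two partitions of a flag manifold}, arXiv:2103.01174.

\bibitem{Mat} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{MR} V.~B.~Mehta and A.~Ramanathan, \emph{Frobenius splitting and cohomology vanishing for Schubert varieties}, Ann. of Math. 122 (1985), 27--40.

\bibitem{RR} S.~Ramanan and A.~Ramanathan, \emph{Projective normality of flag varieties and Schubert varieties}, Invent. Math. 79 (1985), 217--224.

\bibitem{vdK89} W.~van der Kallen, \emph{Longest weight vectors and excellent filtrations}, Math. Z. 201 (1989), 19--31.

\bibitem{vdK93} W.~van der Kallen, \emph{Lectures on Frobenius splittings and $B$-modules}, notes by S.~P.~Inamdar, Tata Institute of Fundamental Research, 1993.

\end{thebibliography}

\end{document}
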